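\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\dd}{\mathbf{d}}

\title[A Short Proof of the Large Genus Asymptotics for Intersection Numbers]{A Short Proof of the Large Genus Asymptotics for Intersection Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aggarwal's theorem that the normalized intersection numbers of $\psi$-classes on $\overline{\mathcal{M}}_{g,n}$ tend to $1$ uniformly when $n = o(g^{1/2})$. We show that they lie between $1 - 7/g$ and $\exp(n^2/12g)$ for all $g, n \ge 1$. The proof bounds connected correlators by disconnected ones, for which the Virasoro constraints are linear, and compares both with explicit products in one induction. As an application, we also obtain a short proof of the large genus asymptotics for Masur--Veech volumes of principal strata of quadratic differentials, allowing up to $g^{1/4}$ poles.
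\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Aggarwal \cite{LGAIN}, which describes intersection numbers of $\psi$-classes in large genus. Sections~\ref{IntersectionContext} and~\ref{VolumeContext} review earlier work and explain the method, and Section~\ref{Results} contains the statements.

\subsection{Intersection Numbers in Large Genus}
\label{IntersectionContext}

Let $\overline{\mathcal{M}}_{g,n}$ be the moduli space of stable curves of genus $g$ with $n$ marked points, and let $\psi_i$ be the first Chern class of the cotangent line at the $i$-th point. We say that a tuple $\dd = (d_1, \ldots, d_n) \in \mathbb{Z}_{\ge 0}^n$ has \emph{type $(g,n)$}, where $g \in \mathbb{Z}$, if $d_1 + \cdots + d_n = 3g+n-3$. For such a tuple with $g \ge 0$ and $n \ge 1$, define the \emph{correlator}
\begin{flalign*}
U(\dd) = \prod_{i=1}^n (2d_i+1)!! \int_{\overline{\mathcal{M}}_{g,n}} \psi_1^{d_1} \cdots \psi_n^{d_n}.
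\end{flalign*}
Delecroix--Goujard--Zograf--Zorich \cite{VFG} conjectured that, as $g$ tends to $\infty$ with $n$ at most logarithmic in $g$, all correlators of type $(g,n)$ are uniformly asymptotic to
\begin{flalign}
\label{agn}
A(g,n) = \frac{(6g+2n-5)!!}{24^g g!}.
\end{flalign}
For fixed $n$ and $d_2, \ldots, d_n$ this was known from the work of Liu--Xu \cite{RA}, and a partial lower bound was given in \cite{ULB}.

Aggarwal \cite[Theorem 1.5]{LGAIN} proved the conjecture in the optimal range $n = o(g^{1/2})$. He applies the Virasoro recursion to the smallest entry of $\dd$, and his argument has four further components. The first is an estimate for the quadratic term of the recursion, and the second is an a priori exponential bound on the correlators. The third compares the number of marked points with a random walk absorbed at $n = 2$. The fourth is an estimate from \cite{VFG} for two-point correlators, which rests on a formula of Zograf \cite{EF}.

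Other proofs, based on explicit formulas for the $n$-point functions, were found by Guo--Yang \cite{LGAP} for $n = O(\log g)$ and by Eynard--Garcia-Failde--Giacchetto--Gregori--Lewa\'nski \cite{RLGA} for fixed $n$. The work closest to ours is that of Guo--Yang--Zagier \cite{ULGA}. Following \cite{BGW}, they streamline Aggarwal's argument through a normalization that is invariant under the dilaton equation. They recover his full theorem, and they also obtain asymptotics for larger $n$, which we do not address. Their proof still estimates the quadratic term, uses an auxiliary recursion of random walk type, and relies on the two-point estimate. It also requires checking finitely many initial cases.

The proof below uses none of the four components. Its only inputs are the Virasoro constraints and the classical one-point formula, and it rests on two observations. First, a correlator is at most the corresponding \emph{disconnected} correlator, and for these the Virasoro constraints are linear. So there is no quadratic term to estimate. Second, the linear recursion has a supersolution and a subsolution that are explicit products and are exact at $n = 1$. Verifying this takes two polynomial identities in $g$.

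Several ideas are taken from earlier work. The use of the smallest entry of $\dd$ is from \cite{LGAIN}, and discarding the quadratic term in the lower bound is from \cite{LGAIN,ULB}. Our products deform the one appearing in the inductive lower bound of \cite[Section 3.1]{ULGA}, where tuples with one or two zeros also play a special role. The linear form of the Virasoro constraints is classical \cite{LEVC}, but we have not seen it used to bypass the quadratic term in this problem.

\subsection{Volumes of Principal Strata}
\label{VolumeContext}

Let $\mathcal{Q}_{g,n}$ be the moduli space of genus $g$ meromorphic quadratic differentials with $n$ simple poles, and let $\Vol \mathcal{Q}_{g,n}$ be its Masur--Veech volume, normalized as in \cite{LGAIN,VFG}. The large genus behavior of this volume was predicted in \cite{CLGA,VFG} and proved for $20n \le \log g$ in \cite[Theorem 1.7]{LGAIN}. See \cite{KCV} for recent work on other strata.

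The proof in \cite{LGAIN} starts from a formula of \cite{VFG} that writes the volume as a sum over stable graphs. Its longest part shows that graphs with more than one vertex are negligible. A disconnected correlator already sums over all ways of distributing half-edges among vertices, so our upper bound treats all of these graphs at once.

\subsection{Results}
\label{Results}

\begin{definition}
For $g, n \ge 1$ and $\dd$ of type $(g,n)$, the \emph{normalized intersection number} is $\langle \dd \rangle = U(\dd) / A(g,n)$. For $\varepsilon > 0$, let $\Delta(g; \varepsilon)$ be the set of tuples of type $(g,n)$ with $1 \le n < \varepsilon g^{1/2}$.
\end{definition}

Our main result is the following pair of bounds, which imposes no relation between $g$ and $n$.

\begin{thm}
\label{bounds}
For any integers $g, n \ge 1$ and any $\dd$ of type $(g,n)$, we have
\begin{flalign*}
1 - \frac{7}{g} \le \langle \dd \rangle \le \prod_{j=2}^n \left( 1 + \frac{j-2}{6g+2j-5} \right) \le \exp \left( \frac{n^2}{12g} \right).
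\end{flalign*}
\end{thm}

It implies \cite[Theorem 1.5]{LGAIN}, which is the second assertion below.

\begin{thm}
\label{limit}
For every $\varepsilon > 0$, we have $\lim_{g \rightarrow \infty} \max_{\dd \in \Delta(g; \varepsilon)} | \langle \dd \rangle - 1 | = e^{\varepsilon^2/12} - 1$. In particular,
\begin{flalign*}
\lim_{\varepsilon \rightarrow 0} \left( \lim_{g \rightarrow \infty} \max_{\dd \in \Delta(g; \varepsilon)} \big| \langle \dd \rangle - 1 \big| \right) = 0.
\end{flalign*}
\end{thm}

Our application to volumes contains \cite[Theorem 1.7]{LGAIN}.

\begin{thm}
\label{volume}
As $g$ tends to $\infty$, we have uniformly in $0 \le n \le g^{1/4}$ that
\begin{flalign*}
\Vol \mathcal{Q}_{g,n} = \frac{2^{n+2}}{\pi} \left( \frac{8}{3} \right)^{4g+n-4} \big( 1 + o(1) \big).
\end{flalign*}
\end{thm}

Section~\ref{Preliminaries} sets up the recursions, and Section~\ref{Asymptotics} proves Theorems~\ref{bounds} and~\ref{limit}. Section~\ref{Volumes} proves Theorem~\ref{volume} and is not needed for the other two.

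\section{Preliminaries}
\label{Preliminaries}

We state our two classical inputs in Section~\ref{Virasoro}, and extract from them the linear relations that we need in Section~\ref{Linear}.

\subsection{The Virasoro Constraints}
\label{Virasoro}

Set $U(\dd) = 0$ for every nonempty tuple that is not of type $(g,n)$ with $g \ge 0$. Let $t_0, t_1, \ldots$ be formal variables, write $\partial_j = \partial / \partial t_j$ and $\partial_{-1} = 0$, and set
\begin{flalign*}
F = \sum_{n \ge 1} \frac{1}{n!} \sum_{\dd \in \mathbb{Z}_{\ge 0}^n} U(\dd) \, t_{d_1} \cdots t_{d_n}.
\end{flalign*}
The next statement consists of the Witten--Kontsevich theorem, in the form given by Dijkgraaf--Verlinde--Verlinde, and its standard consequence $\int_{\overline{\mathcal{M}}_{g,1}} \psi_1^{3g-2} = (24^g g!)^{-1}$.

\begin{prop}[\cite{LEVC,ITMS,TGIT}]
For every integer $k \ge -1$, we have
\begin{flalign}
\label{virasoro}
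\partial_{k+1} e^F = \Bigg( \sum_{j \ge 0} (2j+1) t_j \partial_{j+k} + \frac{1}{2} \sum_{\substack{r+s = k-1 \\ r, s \ge 0}} \partial_r \partial_s + \frac{1}{8} \mathbf{1}_{k=0} + \frac{t_0^2}{2} \mathbf{1}_{k=-1} \Bigg) e^F.
\end{flalign}
Moreover, for every $g \ge 1$,
\begin{flalign}
\label{onepoint}
U(3g-2) = A(g,1).
\end{flalign}
\end{prop}

\begin{definition}
The \emph{disconnected correlator} of $\dd \in \mathbb{Z}_{\ge 0}^n$ is
\begin{flalign}
\label{disconnected}
U^{\bullet}(\dd) = \partial_{d_1} \cdots \partial_{d_n} e^F \big|_{t=0} = \sum_{\mathcal{P}} \prod_{I \in \mathcal{P}} U \big( (d_i)_{i \in I} \big),
\end{flalign}
where $\mathcal{P}$ ranges over the set partitions of $\{ 1, \ldots, n \}$. In particular, $U^{\bullet}(\emptyset) = 1$.
\end{definition}

\subsection{Linear Recursions}
\label{Linear}

Both $U$ and $U^{\bullet}$ are symmetric. So, whenever we apply a recursion to a nonempty tuple $\dd$, we order it so that $d_1 \le \cdots \le d_n$, and we write
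\begin{flalign*}
k = d_1 - 1; \qquad p = \# \{ i : d_i = 0 \}.
\end{flalign*}
For a symmetric function $f$ on tuples, define
\begin{flalign}
\label{operator}
\mathcal{L} f(\dd) = \sum_{j=2}^n (2d_j+1) f(d_2, \ldots, d_j + k, \ldots, d_n) + \frac{1}{2} \sum_{\substack{r+s = k-1 \\ r, s \ge 0}} f(r, s, d_2, \ldots, d_n),
\end{flalign}
where the terms with $d_j + k < 0$ are omitted.

\begin{lem}
\label{recursions}
For any nonempty $\dd$, we have $0 \le U(\dd) \le U^{\bullet}(\dd)$ and
\begin{flalign}
\label{lower}
U(\dd) & \ge \mathcal{L} U(\dd); \\
\label{upper}
U^{\bullet}(\dd) & = \mathcal{L} U^{\bullet}(\dd) + \frac{1}{8} \mathbf{1}_{k=0} \, U^{\bullet}(d_2, \ldots, d_n) + \mathbf{1}_{p \ge 3} \binom{p-1}{2} U^{\bullet}(d_4, \ldots, d_n).
\end{flalign}
Equality holds in \eqref{lower} if $k \le 0$ and $\dd$ is neither $(1)$ nor $(0,0,0)$.
\end{lem}

\begin{proof}
Applying $\partial_{d_2} \cdots \partial_{d_n}$ to \eqref{virasoro} at $t = 0$ gives \eqref{upper}. If we first divide \eqref{virasoro} by $e^F$, we obtain instead
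\begin{flalign*}
U(\dd) = \mathcal{L} U(\dd) + \partial_{d_2} \cdots \partial_{d_n} \Bigg( \frac{1}{2} \sum_{r+s = k-1} \partial_r F \, \partial_s F + \frac{1}{8} \mathbf{1}_{k=0} + \frac{t_0^2}{2} \mathbf{1}_{k=-1} \Bigg) \Bigg|_{t=0}.
\end{flalign*}
This recursion has nonnegative coefficients, so $U \ge 0$ by induction on $\sum_i (2d_i+1)$. It then gives \eqref{lower} and the equality case, and \eqref{disconnected} gives $U \le U^{\bullet}$.
\end{proof}

\begin{lem}
\label{coefficients}
Let $\dd$ have type $(g,n)$, with $n \ge 1$.
\begin{enumerate}
\item The tuples in the first sum in \eqref{operator} have type $(g,n-1)$, and those in the second have type $(g-1,n+1)$. Each of them has at most $\max \{ p, 2 \}$ zeros.
\item If $k = -1$, the coefficients in the first sum add up to $6g+3n-6-p$, and the second sum is empty. If $k \ge 0$, the coefficients in the two sums add up to $6g+3n-9-2k$ and $\frac{k}{2}$, respectively.
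\item We have $nk \le 3g-3$.
\end{enumerate}
\end{lem}

\begin{proof}
The types are read off from \eqref{operator}. If $k = -1$, each term deletes one zero and creates at most one. If $k \ge 0$, only $r$ and $s$ can vanish. This proves the first statement. The second follows from $\sum_{j=1}^n (2d_j+1) = 6g+3n-6$, and the third from $n(k+1) \le 3g+n-3$.
\end{proof}

\section{Bounds on \texorpdfstring{$\langle \dd \rangle$}{Normalized Intersection Numbers}}
\label{Asymptotics}

In Section~\ref{ProofBounds} we reduce Theorems~\ref{bounds} and~\ref{limit} to a comparison between correlators and explicit products (Proposition~\ref{comparison}). We test these products against the recursion in Section~\ref{Products}, and prove the comparison in Section~\ref{ProofComparison}.

\subsection{Proofs of Theorems~\ref{bounds} and~\ref{limit}}
\label{ProofBounds}

For integers $g, n \ge 1$ and $a$, set
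\begin{flalign*}
B_a(g,n) = A(g,1) \prod_{j=2}^n (6g+3j-9+a).
\end{flalign*}
Since $A(g,n) = (6g+2n-5) A(g,n-1)$, we have
\begin{flalign}
\label{ratio}
\frac{B_a(g,n)}{A(g,n)} = \prod_{j=2}^n \left( 1 + \frac{j-4+a}{6g+2j-5} \right).
\end{flalign}

\begin{prop}
\label{comparison}
Let $g, n \ge 1$, and let $\dd$ be a tuple of type $(g,n)$ with at most two zeros. Then,
\begin{flalign*}
B_{-6}(g,n) \le U(\dd) \le U^{\bullet}(\dd) \le B_2(g,n).
\end{flalign*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{bounds} Assuming Proposition~\ref{comparison}]
The last inequality follows from $1 + y \le e^y$ and $\sum_{j=3}^n \frac{j-2}{6g} \le \frac{n^2}{12g}$. We prove the other two by induction on $n$.

Suppose that $p \le 2$. Then the upper bound follows from Proposition~\ref{comparison} and \eqref{ratio}. The lower bound is trivial for $g = 1$. For $g \ge 2$ and $a = -6$, all factors in \eqref{ratio} are positive, and those with $j \ge 10$ are at least $1$. Hence,
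\begin{flalign*}
\langle \dd \rangle \ge 1 - \sum_{j=2}^9 \frac{10-j}{6g-1} = 1 - \frac{36}{6g-1} \ge 1 - \frac{7}{g}.
\end{flalign*}

Suppose that $p \ge 3$. Since $g \ge 1$, some entry of $\dd$ is positive, so $p \le n-1$. By Lemmas~\ref{recursions} and~\ref{coefficients}, $\langle \dd \rangle$ is a nonnegative linear combination of normalized intersection numbers of type $(g,n-1)$, with total weight
\begin{flalign*}
\frac{6g+3n-6-p}{6g+2n-5} \in \left[ 1, \, 1 + \frac{n-2}{6g+2n-5} \right].
\end{flalign*}
These numbers are nonnegative, so both bounds follow from the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
By Theorem~\ref{bounds}, the maximum is at most $\max \{ 7/g, e^{\varepsilon^2/12} - 1 \}$. For the matching lower bound we use an example from \cite{LGAIN,ULB}. By \eqref{onepoint} and the equality case of \eqref{lower}, the tuple $\dd = (1, \ldots, 1, 3g-2)$ of length $n$ satisfies $U(\dd) = B_0(g,n)$. If $n$ is the largest integer less than $\varepsilon g^{1/2}$, then \eqref{ratio} shows that $\langle \dd \rangle$ tends to $e^{\varepsilon^2/12}$.
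\end{proof}

\subsection{Recursive Estimate for \texorpdfstring{$B_a(g,n)$}{the Products}}
\label{Products}

The following lemma says that $B_2$ is a supersolution of the linear recursion and that $B_{-6}$ is a subsolution.

\begin{lem}
\label{barrier}
Let $g, n \ge 2$ and $0 \le 2k \le 3g-3$, and set
\begin{flalign*}
S_a = (6g+3n-9-2k) B_a(g,n-1) + \frac{k}{2} B_a(g-1,n+1).
\end{flalign*}
Then $S_2 \le B_2(g,n)$ and $S_{-6} \ge B_{-6}(g,n)$.
\end{lem}

\begin{proof}
Put $x = 6g \ge 12$. The product in $B_a(g-1,n+1)$ consists of the factors of the product in $B_a(g,n-1)$, together with $x-9+a$ and $x-6+a$. Computing $A(g-1,1)/A(g,1)$ from \eqref{agn}, we find that
\begin{flalign*}
B_a(g-1,n+1) = 4 \rho_a B_a(g,n-1), \qquad \text{where} \quad \rho_a = \frac{x(x-9+a)(x-6+a)}{(x-3)(x-5)(x-7)}.
\end{flalign*}
Therefore,
\begin{flalign*}
S_a - B_a(g,n) = \big( 2k(\rho_a - 1) - a \big) B_a(g,n-1).
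\end{flalign*}
For $a \in \{ 2, -6 \}$ we have $B_a(g,n-1) > 0$. The other factor is affine in $k$ and has the required sign at $k = 0$, so it suffices to check its sign at $2k = 3g-3 = \frac{x-6}{2}$. There the two claims read $\rho_2 \le \frac{x-2}{x-6}$ and $\rho_{-6} \ge \frac{x-18}{x-6}$. They hold because
\begin{flalign*}
(x-2)(x-3)(x-5) - x(x-4)(x-6) & = 7x - 30; \\
x(x-6)(x-12)(x-15) - (x-3)(x-5)(x-7)(x-18) & = x^2 + 303x - 1890,
\end{flalign*}
and both right sides are positive for $x \ge 12$.
\end{proof}

\subsection{Proof of Proposition~\ref{comparison}}
\label{ProofComparison}

\begin{proof}[Proof of Proposition~\ref{comparison}]
We induct on $2g+n$. If $n = 1$, all four quantities are equal by \eqref{onepoint}, so let $n \ge 2$. Since $p \le 2$, the last term of \eqref{upper} is absent. By Lemma~\ref{coefficients}, every tuple on the right side of \eqref{lower} or \eqref{upper} again has at most two zeros.

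Suppose that $k \ge 1$. Then $2k \le nk \le 3g-3$, so $g \ge 2$ and the inductive hypothesis applies to the types $(g,n-1)$ and $(g-1,n+1)$. Together with Lemmas~\ref{coefficients} and~\ref{barrier}, it gives
\begin{flalign*}
U^{\bullet}(\dd) = \mathcal{L} U^{\bullet}(\dd) \le S_2 \le B_2(g,n); \qquad U(\dd) \ge \mathcal{L} U(\dd) \ge S_{-6} \ge B_{-6}(g,n).
\end{flalign*}

Suppose that $k \le 0$. Then only tuples of type $(g,n-1)$ occur in \eqref{lower} and \eqref{upper}, and in each relation the sum of the coefficients lies between $6g+3n-9$ and $6g+3n-7$. Hence,
\begin{flalign*}
U^{\bullet}(\dd) \le (6g+3n-7) B_2(g,n-1) = B_2(g,n).
\end{flalign*}
If $g \ge 2$, then $B_{-6}(g,n-1) > 0$, and so $U(\dd) \ge (6g+3n-9) B_{-6}(g,n-1) \ge B_{-6}(g,n)$. If $g = 1$, the lower bound is trivial, since $B_{-6}(1,2) < 0$ and $B_{-6}(1,n) = 0$ for $n \ge 3$.
\end{proof}

This completes the proofs of Theorems~\ref{bounds} and~\ref{limit}.

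\section{Application to Principal Strata Volumes}
\label{Volumes}

In Section~\ref{ProofVolume} we deduce Theorem~\ref{volume} from two lemmas, which are proved in Sections~\ref{ProofGraphs} and~\ref{ProofZeros}.

\subsection{Proof of Theorem~\ref{volume}}
\label{ProofVolume}

As in \cite{LGAIN,VFG}, define the harmonic sums
\begin{flalign*}
Z_E(D) = \sum_{\substack{a_1 + \cdots + a_E = D \\ a_1, \ldots, a_E \ge 1}} \prod_{j=1}^E \frac{\zeta(2a_j)}{a_j}.
\end{flalign*}
The first lemma places the volume between connected and disconnected correlators.

\begin{lem}
\label{graphs}
Let $g \ge 2$ and $n \ge 0$, and set $D = 3g+n-3$. Then,
\begin{flalign*}
\Vol \mathcal{Q}_{g,n} = K_{g,n} \sum_{E=1}^D \frac{Z_E(D)}{2^E E!} R_E, \qquad \text{where} \quad K_{g,n} = 2^{10g+3n-8} \frac{(4g+n-4)!}{(6g+2n-7)!} A(g,n),
\end{flalign*}
for some numbers $R_E$ satisfying $\min_{\dd} U(\dd) \le 4^E A(g,n) R_E \le \max_{\dd} U^{\bullet}(\dd)$. Here $\dd$ ranges over the tuples of type $(g-E, 2E+n)$.
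\end{lem}

The second bounds disconnected correlators with any number of zeros.

\begin{lem}
\label{zeros}
Let $\dd$ be a tuple of type $(g,n)$ with $p$ zeros, and set $\chi = 2g+n-2$.
\begin{enumerate}
\item If $g, n \ge 1$, then $U^{\bullet}(\dd) \le A(g,n) \exp(n^3/g)$.
\item For any $g \in \mathbb{Z}$ and $n \ge 0$, we have $U^{\bullet}(\dd) \le 4^{1-g} 3^{\chi} \chi! \lfloor p/3 \rfloor !$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{volume} Assuming Lemmas~\ref{graphs} and~\ref{zeros}]
All estimates below are uniform in $n \le g^{1/4}$. We first evaluate the sum in Lemma~\ref{graphs} with each $R_E$ replaced by $1$, using a generating series as in \cite{LGAIN,LGAG}. This sum is the coefficient of $w^D$ in
\begin{flalign*}
\exp \Bigg( \frac{1}{2} \sum_{a \ge 1} \frac{\zeta(2a) w^a}{a} \Bigg) = (1-w)^{-1/2} \prod_{j \ge 2} \left( 1 - \frac{w}{j^2} \right)^{-1/2}.
\end{flalign*}
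The last product is analytic for $|w| < 4$ and equals $2^{1/2}$ at $w = 1$. The coefficient of $w^D$ in $(1-w)^{-1/2}$ is asymptotic to $(\pi D)^{-1/2}$, so Darboux's method \cite[Chapter VI]{AC} gives
\begin{flalign}
\label{harmonic}
\sum_{E=1}^D \frac{Z_E(D)}{2^E E!} \sim \left( \frac{2}{\pi D} \right)^{1/2} \sim \left( \frac{2}{3 \pi g} \right)^{1/2}.
\end{flalign}

Suppose that $E \le 2g^{1/4}$, so that $(2E+n)^3 = o(g)$. By Theorem~\ref{bounds} and the first part of Lemma~\ref{zeros}, we have uniformly in $E$ that
\begin{flalign*}
R_E \sim \frac{A(g-E, 2E+n)}{4^E A(g,n)} = \prod_{i=0}^{E-1} \frac{6(g-i)}{6g+2n-5-2i} \sim 1.
\end{flalign*}

Suppose instead that $E > 2g^{1/4}$. A tuple of length $2E+n$ has $p \le \frac{5E}{2}$, and so $\lfloor p/3 \rfloor ! \le E!^{5/6}$, because $j!^{1/j}$ increases with $j$. With $\chi = 2g+n-2$, Stirling's formula gives $A(g,n) \sim \pi^{-1} 4^{-g} 3^{\chi} (\chi-1)!$. The type $(g-E, 2E+n)$ has the same value of $\chi$, so the second part of Lemma~\ref{zeros} yields $|R_E - 1| \le C g E!^{5/6}$ for an absolute constant $C$. Since $Z_E(D) \le (2 + 2 \log D)^E$ and $E! \ge (E/e)^E$, we obtain for large $g$ that
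\begin{flalign*}
\frac{Z_E(D)}{2^E E!} |R_E - 1| \le C g \frac{(1 + \log D)^E}{E!^{1/6}} \le C g 2^{-E}.
\end{flalign*}
The sum of these terms over $E > 2g^{1/4}$ is $o(g^{-1/2})$.

Together with \eqref{harmonic}, the two cases show that $\Vol \mathcal{Q}_{g,n} \sim \big( \frac{2}{3 \pi g} \big)^{1/2} K_{g,n}$. Finally, Stirling's formula gives
\begin{flalign*}
K_{g,n} = \frac{2^{4g+2n-5}}{3^g} \cdot \frac{2D(2D+1)}{g} \binom{4g+n-4}{g-1} \sim 6g \left( \frac{2}{3 \pi g} \right)^{1/2} 2^n \left( \frac{8}{3} \right)^{4g+n-4},
\end{flalign*}
and the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{graphs}}
\label{ProofGraphs}

A \emph{stable graph} $\Gamma$ of genus $g$ with $n$ legs is a connected graph, possibly with loops and multiple edges, with $n$ labeled legs and an integer $g_v \ge 0$ at each vertex $v$. Write $V$ and $E$ for its numbers of vertices and edges, and $m_v$ for the number of half-edges at $v$, legs included. One requires that $2g_v + m_v \ge 3$ for each $v$, and that $\sum_v (g_v - 1) = g-E-1$. Automorphisms act on half-edges, preserve the $g_v$, and fix the legs.

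Assign a variable $b_e$ to both halves of each edge $e$, assign $0$ to each leg, and let $\mathbf{b}_v$ list the values at $v$. Define the polynomials $N_{h,m}$ and the linear map $\mathcal{Z}$ by
\begin{flalign*}
N_{h,m}(b_1, \ldots, b_m) = 2^{3-2h-m} \sum_{\dd \text{ of type } (h,m)} U(\dd) \prod_{i=1}^m \frac{b_i^{2d_i}}{(2d_i+1)!}; \qquad \mathcal{Z} \Big( \prod_e b_e^{r_e} \Big) = \prod_e r_e! \, \zeta(r_e+1).
\end{flalign*}
We start from the same exact formula as \cite{LGAIN}.

\begin{prop}[{\cite[Theorem 1.6]{VFG}}]
\label{formula}
For $g \ge 2$ and $n \ge 0$, we have
\begin{flalign*}
\Vol \mathcal{Q}_{g,n} = 2^{6g+2n-4} \frac{(4g+n-4)!}{(6g+2n-7)!} \sum_{\Gamma} \frac{1}{2^V |\Aut(\Gamma)|} \mathcal{Z} \Big( \prod_e b_e \prod_v N_{g_v, m_v}(\mathbf{b}_v) \Big),
\end{flalign*}
where $\Gamma$ ranges over the isomorphism classes of stable graphs of genus $g$ with $n$ legs.
\end{prop}

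\begin{proof}[Proof of Lemma~\ref{graphs}]
The graph without edges contributes $0$, and every stable graph has $E \le D$. Fix $E \in [1, D]$. There are $2^E E!$ ways to number the halves of the edges of $\Gamma$ so that the edges are the pairs $\{ 2j-1, 2j \}$, and $\Aut(\Gamma)$ acts freely on these numberings. We may therefore sum over numbered graphs, with weight $(2^E E!)^{-1}$ in place of $|\Aut(\Gamma)|^{-1}$. A numbered graph is specified by a set partition of the $2E+n$ half-edges into vertices, together with the $g_v$.

Expanding the polynomials $N_{g_v, m_v}$ produces a tuple $\dd = (d_1, \ldots, d_{2E}, 0, \ldots, 0)$. This tuple and the partition determine the $g_v$, and the condition $\sum_v (g_v-1) = g-E-1$ says that $\dd$ has type $(g-E, 2E+n)$. Also, $2^{-V} \prod_v 2^{3-2g_v-m_v} = 2^{2-2g-n}$. So the graphs with $E$ edges contribute
\begin{flalign*}
\frac{2^{2-2g-n}}{2^E E!} \sum_{\dd} U^{\circ}(\dd) \prod_{j=1}^E \frac{\zeta(2a_j)}{2a_j} \binom{2a_j}{2d_{2j}+1}, \qquad \text{where} \quad a_j = d_{2j-1} + d_{2j} + 1,
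\end{flalign*}
to the sum in Proposition~\ref{formula}. Here $U^{\circ}(\dd)$ is the part of the sum \eqref{disconnected} coming from the partitions that give a connected graph. The partition with one block is among these, so $U(\dd) \le U^{\circ}(\dd) \le U^{\bullet}(\dd)$.

We have $\sum_j a_j = D$ and $\sum_{d=0}^{a-1} \binom{2a}{2d+1} = 2^{2a-1}$. Hence the positive weights multiplying $U^{\circ}(\dd)$ in the sum over $\dd$ add up to $4^{D-E} Z_E(D)$. The lemma follows on defining $4^E A(g,n) R_E$ to be the average of $U^{\circ}$ with respect to these weights.
\end{proof}

\subsection{Proof of Lemma~\ref{zeros}}
\label{ProofZeros}

\begin{proof}[Proof of Lemma~\ref{zeros}]
Both parts follow from \eqref{upper} and Lemma~\ref{coefficients}. Note that the tuple in the last term of \eqref{upper} has type $(g+1, n-3)$ and has $p-3$ zeros.

For the first part we induct on $n$. If $p \le 2$, it follows from Proposition~\ref{comparison} and \eqref{ratio}. If $p \ge 3$, then $n \ge 4$ and $A(g+1,n-3) = \frac{A(g,n)}{24(g+1)}$, so
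\begin{flalign*}
\frac{U^{\bullet}(\dd)}{A(g,n)} \le \left( \frac{6g+3n-6-p}{6g+2n-5} + \frac{n^2}{48g} \right) e^{(n-1)^3/g} \le \left( 1 + \frac{n^2}{g} \right) e^{(n-1)^3/g} \le e^{n^3/g}.
\end{flalign*}

For the second part we induct on $\chi = \frac{1}{3} \sum_i (2d_i+1)$. If $\chi = 0$, then $\dd$ is empty, $g = 1$, and equality holds. Otherwise, every tuple on the right side of \eqref{upper} has $\chi - 1$ in place of $\chi$. Set $M = 4^{1-g} 3^{\chi-1} (\chi-1)!$. If $k \ge 0$, these tuples have at most two zeros, and so
\begin{flalign*}
U^{\bullet}(\dd) \le \left( 3\chi - 3 - 2k + 4 \cdot \frac{k}{2} + \frac{1}{8} \right) M \le 3 \chi M.
\end{flalign*}
If $k = -1$, put $q = \lfloor p/3 \rfloor$. Then $\mathcal{L} U^{\bullet}(\dd) \le (3\chi - p) q! M$. The last term of \eqref{upper}, if present, is at most $\frac{1}{4} \binom{p-1}{2} (q-1)! M \le p \, q! M$, because $p - 2 \le 3q$. Adding these gives $U^{\bullet}(\dd) \le 3 \chi q! M$, as required.
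\end{proof}

\begin{thebibliography}{99}

\bibitem{LGAIN} A. Aggarwal, Large Genus Asymptotics for Intersection Numbers and Principal Strata Volumes of Quadratic Differentials, \emph{Invent. Math.} \textbf{226}, 897--1010, 2021. arXiv:2004.05042.

\bibitem{CLGA} A. Aggarwal, V. Delecroix, \'E. Goujard, P. Zograf, and A. Zorich, Conjectural Large Genus Asymptotics of Masur--Veech Volumes and of Area Siegel--Veech Constants of Strata of Quadratic Differentials, \emph{Arnold Math. J.} \textbf{6}, 149--161, 2020.

\bibitem{LGAG} V. Delecroix, \'E. Goujard, P. Zograf, and A. Zorich, Large Genus Asymptotic Geometry of Random Square-Tiled Surfaces and of Random Multicurves, \emph{Invent. Math.} \textbf{230}, 123--224, 2022.

\bibitem{VFG} V. Delecroix, \'E. Goujard, P. Zograf, and A. Zorich, Masur--Veech Volumes, Frequencies of Simple Closed Geodesics, and Intersection Numbers of Moduli Spaces of Curves, \emph{Duke Math. J.} \textbf{170}, 2633--2718, 2021. Our citations refer to the longer version, arXiv:1908.08611.

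\bibitem{ULB} V. Delecroix, \'E. Goujard, P. Zograf, and A. Zorich, Uniform Lower Bound for Intersection Numbers of $\psi$-Classes, \emph{SIGMA} \textbf{16}, 086, 2020.

\bibitem{LEVC} R. Dijkgraaf, H. Verlinde, and E. Verlinde, Loop Equations and Virasoro Constraints in Non-Perturbative Two-Dimensional Quantum Gravity, \emph{Nucl. Phys. B} \textbf{348}, 435--456, 1991.

\bibitem{RLGA} B. Eynard, E. Garcia-Failde, A. Giacchetto, P. Gregori, and D. Lewa\'nski, Resurgent Large Genus Asymptotics of Intersection Numbers, arXiv:2309.03143.

\bibitem{AC} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{BGW} J. Guo, P. Norbury, D. Yang, and D. Zagier, Combinatorics and Large Genus Asymptotics of the Br\'ezin--Gross--Witten Numbers, arXiv:2412.20388.

\bibitem{LGAP} J. Guo and D. Yang, On the Large Genus Asymptotics of Psi-Class Intersection Numbers, arXiv:2110.06774.

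\bibitem{ULGA} J. Guo, D. Yang, and D. Zagier, On Uniform Large Genus Asymptotics of Witten's Intersection Numbers, preprint, arXiv:2603.15233.

\bibitem{ITMS} M. Kontsevich, Intersection Theory on the Moduli Space of Curves and the Matrix Airy Function, \emph{Commun. Math. Phys.} \textbf{147}, 1--23, 1992.

\bibitem{RA} K. Liu and H. Xu, A Remark on Mirzakhani's Asymptotic Formulae, \emph{Asian J. Math.} \textbf{18}, 29--52, 2014.

\bibitem{TGIT} E. Witten, Two-Dimensional Gravity and Intersection Theory on Moduli Space, \emph{Surveys in Differential Geometry} \textbf{1}, 243--310, 1991.

\bibitem{EF} P. Zograf, An Explicit Formula for Witten's 2-Correlators, \emph{J. Math. Sci.} \textbf{240}, 535--538, 2019.

\bibitem{KCV} \emph{KdV for Completed Masur--Veech Volumes and the ADGZZ Large Genus Conjecture for REL Zero}, preprint, arXiv:2612.23334.

\end{thebibliography}

\end{document}
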